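\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Cuttil}{\widetilde{\Cut}}
\DeclareMathOperator{\GC}{\mathsf{GC}}
\DeclareMathOperator{\TC}{\mathsf{TC}}
\DeclareMathOperator{\secat}{\mathsf{secat}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

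\title{Geodesic complexity via polynomial multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S. Mescher and M. Stegemeyer bounded geodesic complexity in terms of decompositions of cut loci. Using the structure theory of symmetric spaces, they deduced that $\CC P^n$ and $\HH P^n$ have geodesic complexity $2n+1$. We give an elementary proof of this result, in which optimal geodesic motion planners are read off from the coefficients of a product of two polynomials. We also prove their general bound directly, without its fibration hypothesis. As a by-product, we show that the round lens spaces $L(p;1)$ with $p\geq 3$ have geodesic complexity exactly six.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Geodesic complexity counts the continuous rules that are needed to join any two points of a complete Riemannian manifold $M$ by a shortest path. More precisely, $\GC(M)$ is the least number of locally compact pieces into which $M\times M$ can be cut such that minimizing geodesics can be chosen continuously on each piece. The invariant is due to D. Recio-Mitter \cite{RM}, who modeled it on M. Farber's topological complexity $\TC(M)$, see \cite{Far03}.

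In \cite{MS}, S. Mescher and M. Stegemeyer prove a general upper bound for $\GC(M)$ and use it to compute the geodesic complexity of complex and quaternionic projective spaces. We prove both theorems here, and our main purpose is to simplify the computation. The general bound is \cite[Theorem 3.2]{MS}. Its notation is explained in Section \ref{sec_cut}.

\begin{thm}[Theorem \ref{thm_cut}]
Let $A_1,\dots,A_k$ be a locally compact decomposition of the total cut locus of a complete Riemannian manifold $M$. Let $\pi_i\colon\widetilde A_i\to A_i$ be the part of the total tangent cut locus lying over $A_i$. Then
$$\GC(M)\leq\sum_{i=1}^k\secat(\pi_i)+1.$$
\end{thm}

The original proof of this inequality is already short, and we claim no new idea for it. We replace its auxiliary results by direct arguments and observe that the $\pi_i$ need not be fibrations. The real work in \cite{MS} lies on the way to the next result, which is \cite[Theorem 4.6]{MS}.

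\begin{thm}[Theorem \ref{thm_proj}]
For every $n\geq1$, the spaces $M=\CC P^n$ and $M=\HH P^n$ with their Fubini--Study metrics satisfy
$$\GC(M)=\TC(M)=2n+1.$$
\end{thm}

The proof in \cite{MS} starts from T. Sakai's description of cut loci in terms of root systems. It shows that the tangent cut locus of a point fibers over its cut locus and globalizes this bundle by means of the isometry group. The sectional category of the result is bounded by a Lusternik--Schnirelmann category, which is in turn estimated by dimension and connectivity. The case $n=1$ is treated separately.

Our proof uses none of these steps, nor the general bound. For unit vectors $x$ and $y$ we consider the $2n+1$ scalars
$$\langle x,y\rangle\qquad\text{and}\qquad\sum_{i+j=k}\bar x_iy_j,\quad k=1,\dots,2n.$$
They cannot all vanish. We multiply $y$ by the unit scalar that makes the first non-zero one real and positive, and then move from $x$ to the new $y$ along a great circle. This gives $2n+1$ rules, for both fields and all $n$ at once. The lower bound is the usual cup-length argument from \cite{Far03}, which we include.
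\medskip

The closest earlier construction is that of M. Farber, S. Tabachnikov and S. Yuzvinsky \cite{FTY}, who obtain motion planners on \emph{real} projective spaces from the coordinates of a nonsingular map. For the geodesic complexity of those spaces see \cite[Section 4]{RM}. Our rule is a Hermitian version of their construction. Polynomial multiplication is a classical example of a nonsingular bilinear map, familiar from the work of H. Hopf and E. Stiefel. In his study of fibrewise topological complexity, M. C. Crabb \cite[Section 3]{Cra} parametrizes the shortest geodesics between orthogonal real, complex or quaternionic lines $L,L'$ by the unit sphere of $\mathrm{Hom}(L,L')$, and he builds motion planners from sections of the resulting vector bundle. In his language, the sums above are $2n$ sections without a common zero. Our contribution is the observation that these ideas combine into one explicit formula which computes geodesic complexity.

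The formula also applies to the lens spaces $L_p^{2n+1}=\mathbb S^{2n+1}/\ZZ_p$, where it gives $\GC(L_p^{2n+1})\leq4n+2$. Together with a lower bound of M. Farber and M. Grant \cite{FG}, this yields
$$\GC(L(p;1))=6\qquad\text{for all }p\geq3,$$
see Theorem \ref{thm_lens}. In \cite[Theorem 5.8]{MS} this number was shown to be $6$ or $7$, and we are not aware of an earlier determination.
\medskip

Section \ref{sec_basics} contains the definitions and the comparison with topological complexity. The general bound is proved in Section \ref{sec_cut} and is not used afterwards. Projective spaces are treated in Section \ref{sec_proj} and lens spaces in Section \ref{sec_lens}.

\section{Geodesic complexity and topological complexity}\label{sec_basics}

In this section we fix our conventions and recall why $\TC$ is a lower bound for $\GC$. Manifolds are connected, and all invariants count sets without subtracting one, as in \cite{MS}.

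Put $I=[0,1]$. We give $C^0(I,M)$ the compact-open topology, so a map $E\to C^0(I,M)$ is continuous if and only if the associated map $E\times I\to M$ is. A \emph{locally compact decomposition} of a space is a finite cover by pairwise disjoint locally compact subspaces. Recall that a subset of a locally compact Hausdorff space is locally compact if and only if it is the intersection of an open and a closed set.

\begin{definition}
Let $M$ be a complete Riemannian manifold and let $\ev\colon C^0(I,M)\to M\times M$ be given by $\ev(\gamma)=(\gamma(0),\gamma(1))$.
\begin{enumerate}
\item A \emph{geodesic motion planner} on $E\subseteq M\times M$ is a section of $\ev$ over $E$ whose values are minimizing geodesics.
\item $\GC(M)$ is the least number of sets in a locally compact decomposition of $M\times M$ each of whose members carries a continuous geodesic motion planner.
\item For a continuous map $\pi\colon X\to B$, we let $\secat(\pi)$ be the least number of sets in an open cover of $B$ each of whose members carries a continuous section of $\pi$. We put $\TC(M)=\secat(\ev)$.
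\end{enumerate}
These numbers are infinite if no such decomposition or cover exists.
\end{definition}

The following fact is well known, see \cite[Proposition 4.12]{Far08}.

\begin{lemma}\label{lem_tc}
Every complete Riemannian manifold $M$ satisfies $\TC(M)\leq\GC(M)$.
\end{lemma}

\begin{proof}
It suffices to extend a continuous section $s$ of $\ev$ from a locally compact set $E\subseteq M\times M$ to a neighborhood of $E$. Choose an open set $U\subseteq M\times M$ that contains $E$ as a closed subset. Embed $M$ in some $\RR^N$ and let $r\colon W\to M$ be the retraction of an open tubular neighborhood. By Tietze's theorem there is a continuous map $H\colon U\times I\to\RR^N$ which equals $s(e)(t)$ at each $(e,t)\in E\times I$ and which restricts to the two projections $U\to M$ at $t=0$ and $t=1$. Since $I$ is compact, $\{u\in U\mid H(\{u\}\times I)\subseteq W\}$ is an open neighborhood of $E$. On it, $r\circ H$ defines the required section.
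\end{proof}

\section{Decompositions of cut loci}\label{sec_cut}

In this section we prove the general upper bound. Let $M$ be a complete Riemannian manifold and put $\Exp(v)=(q,\exp_q(v))$ for $v\in T_qM$. The \emph{cut time} $\tau(u)\in(0,\infty]$ of a unit tangent vector $u$ is the supremum of all $T$ such that $t\mapsto\exp(tu)$ is minimizing on $[0,T]$. The \emph{total tangent cut locus} and the \emph{total cut locus} are
$$\Cuttil(M)=\{\tau(u)u\mid |u|=1,\ \tau(u)<\infty\},\qquad \Cut(M)=\Exp(\Cuttil(M)).$$
We further put $\Omega=\{tu\mid |u|=1,\ 0\leq t<\tau(u)\}$. We use two textbook facts, see \cite[Theorems 10.33 and 10.34]{Lee}. The function $\tau$ is continuous on the unit tangent bundle, and $\exp_q$ maps $\Omega\cap T_qM$ diffeomorphically onto the complement of the cut locus of $q$.

\begin{theorem}\label{thm_cut}
Let $A_1,\dots,A_k$ be a locally compact decomposition of $\Cut(M)$. Put $\widetilde A_i=\Exp^{-1}(A_i)\cap\Cuttil(M)$ and let $\pi_i\colon\widetilde A_i\to A_i$ be the restriction of $\Exp$. Then
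$$\GC(M)\leq\sum_{i=1}^k\secat(\pi_i)+1.$$
\end{theorem}

\begin{proof}
We treat $A_0=(M\times M)\setminus\Cut(M)$ as in \cite{BCV}. Since $\tau$ is positive and continuous, $\Omega$ is open in $TM$. On $\Omega$, the map $\Exp$ is injective with image $A_0$, and its differential is block triangular with invertible diagonal blocks. So $A_0$ is open and carries the continuous section $(\Exp|_\Omega)^{-1}$.

We may assume that each $m_i=\secat(\pi_i)$ is finite. Cover $A_i$ by relatively open sets $U_{i,1},\dots,U_{i,m_i}$ carrying continuous sections of $\pi_i$. The sets $U_{i,j}\setminus\bigcup_{l<j}U_{i,l}$, together with $A_0$, form a locally compact decomposition of $M\times M$ into $\sum_im_i+1$ pieces. Each piece carries a continuous section $s$ of $\Exp$ with values in $\Omega\cup\Cuttil(M)$. Hence it carries the continuous geodesic motion planner $e\mapsto\big(t\mapsto\exp(t\,s(e))\big)$.
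\end{proof}

\section{Complex and quaternionic projective spaces}\label{sec_proj}

In this section we first explain how a choice of scalars yields a geodesic motion planner on a quotient of a sphere. We then make this choice by multiplying polynomials.

Let $\KK\in\{\CC,\HH\}$, let $n\geq1$ and let $S$ be the unit sphere of $\KK^{n+1}$. Scalars act from the right, and $\langle x,y\rangle=\sum_{i=0}^n\bar x_iy_i$. The distance between $x,y\in S$ is $\theta=\arccos\re\langle x,y\rangle$. If $y\neq-x$, the minimizing geodesic from $x$ to $y$ is
$$c(x,y)(t)=\frac{\sin((1-t)\theta)}{\sin\theta}\,x+\frac{\sin(t\theta)}{\sin\theta}\,y,$$
where the coefficients are read as $1-t$ and $t$ if $\theta=0$. This expression is continuous in $(x,y,t)$ and satisfies $c(xa,ya)=c(x,y)a$ for all unit scalars $a$.

Let $\Gamma\neq\{1\}$ be a closed group of unit scalars. We give $M=S/\Gamma$ the metric for which the projection $x\mapsto[x]$ is a Riemannian submersion. If $\Gamma$ consists of all unit scalars, then $M$ is $\KK P^n$ with its Fubini--Study metric. The normalization of this metric is irrelevant, since rescaling does not change minimizing geodesics.

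\begin{lemma}\label{lem_planner}
Let $E\subseteq M\times M$ have preimage $\widetilde E\subseteq S\times S$. Let $\lambda\colon\widetilde E\to\Gamma$ be a continuous map such that for all $(x,y)\in\widetilde E$:
\begin{enumerate}
\item $\lambda(xa,yb)=\bar b\,\lambda(x,y)\,a$ for all $a,b\in\Gamma$,
\item the function $g\mapsto\re(\langle x,y\rangle g)$ on $\Gamma$ attains its maximum at $\lambda(x,y)$.
\end{enumerate}
Then $([x],[y])\mapsto[c(x,y\lambda(x,y))]$ is a continuous geodesic motion planner on $E$.
\end{lemma}

\begin{proof}
Put $y'=y\lambda(x,y)$. By (2), $y'$ is a point of the orbit $y\Gamma$ closest to $x$. The orbit has more than one point, so $y'\neq-x$. Let $\theta$ be the distance from $x$ to $y'$. Every piecewise smooth path from $[x]$ to $[y]$ has a horizontal lift of the same length from $x$ to a point of $y\Gamma$, so its length is at least $\theta$. The path $[c(x,y')]$ has speed at most $\theta$ everywhere. It therefore has constant speed $\theta$ and is a minimizing geodesic.

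By (1), replacing $(x,y)$ by $(xa,yb)$ replaces $(x,y')$ by $(xa,y'a)$, which does not change the projected path. So the planner is well defined. It is continuous because $\widetilde E\to E$ is an open surjection, hence a quotient map.
\end{proof}

Define $f_0,\dots,f_{2n}\colon S\times S\to\KK$ by
$$f_0(x,y)=\langle x,y\rangle,\qquad f_k(x,y)=\sum_{i+j=k}\bar x_iy_j\quad\text{for }1\leq k\leq2n.$$
These are the coefficients of $(\sum_i\bar x_iT^i)(\sum_jy_jT^j)$, with the constant term replaced by the inner product. For all $k$ and all unit scalars $a,b$ we have
\begin{equation}\label{eq_equiv}
f_k(xa,yb)=\bar a\,f_k(x,y)\,b.
\end{equation}
In particular, the following subsets of $M\times M$ are well defined:
$$E_k=\{([x],[y])\mid f_k(x,y)\neq0\ \text{ and }\ f_l(x,y)=0\text{ for all }l<k\}.$$

\begin{lemma}\label{lem_decomp}
The sets $E_0,\dots,E_{2n}$ form a locally compact decomposition of $M\times M$.
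\end{lemma}

\begin{proof}
They are pairwise disjoint, and each is the intersection of an open and a closed set. Given $x,y\in S$, let $i$ and $j$ be the largest indices with $x_i\neq0$ and $y_j\neq0$. Then $\bar x_iy_j$ is the only non-zero summand of $f_{i+j}(x,y)$, also in the case $i=j=0$. So the $f_k$ have no common zero, and the $E_k$ cover $M\times M$.
\end{proof}

\begin{theorem}\label{thm_proj}
For every $n\geq1$, the spaces $M=\CC P^n$ and $M=\HH P^n$ with their Fubini--Study metrics satisfy
$$\GC(M)=\TC(M)=2n+1.$$
\end{theorem}

\begin{proof}
Let $\Gamma$ be the group of all unit scalars. We apply Lemma \ref{lem_planner} to $E_k$ with
$$\lambda=\overline{f_k}\,/\,|f_k|.$$
Condition (1) follows by conjugating \eqref{eq_equiv}. Condition (2) holds for $k=0$ because then $\langle x,y\rangle\lambda(x,y)=|\langle x,y\rangle|$, and for $k\geq1$ because then $\langle x,y\rangle=0$. Thus $\GC(M)\leq2n+1$ by Lemma \ref{lem_decomp}.

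By Lemma \ref{lem_tc} it remains to show that $\TC(M)\geq2n+1$, for which we follow \cite{Far03}. We have $H^*(M;\QQ)=\QQ[\alpha]/(\alpha^{n+1})$ with $\alpha$ of degree $2$ or $4$. Hence $z=1\times\alpha-\alpha\times1$ satisfies
$$z^{2n}=(-1)^n\binom{2n}{n}\,\alpha^n\times\alpha^n\neq0.$$
Let $V_1,\dots,V_m$ be an open cover of $M\times M$ by sets carrying continuous sections of $\ev$. Such a section is a homotopy between the two projections $V_i\to M$. So $z$ vanishes on $V_i$ and lifts to $H^*(M\times M,V_i;\QQ)$. The product of these $m$ lifts lies in $H^*(M\times M,\bigcup_iV_i;\QQ)=0$. Hence $z^m=0$, which forces $m\geq2n+1$.
\end{proof}

\section{Lens spaces}\label{sec_lens}

In this section we apply the same sets $E_k$ to $\KK=\CC$ and the group $\Gamma=\ZZ_p$ of $p$-th roots of unity, where $p\geq2$. The quotient $S/\Gamma$ is the lens space $L_p^{2n+1}$ with its round metric, and $L_p^3=L(p;1)$. The only new step is to round the scalar $\lambda$ to a root of unity. For the lower bound we quote the case $k=\ell=n$ of \cite[Theorem 11]{FG}:
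\begin{equation}\label{eq_fg}
\TC(L_p^{2n+1})\geq4n+2\qquad\text{if $p$ does not divide }\tbinom{2n}{n}.
\end{equation}

\begin{theorem}\label{thm_lens}
For all $n\geq1$ and $p\geq2$ we have $\GC(L_p^{2n+1})\leq4n+2$, with equality if $p$ does not divide $\binom{2n}{n}$. In particular, $\GC(L(p;1))=6$ for all $p\geq3$.
\end{theorem}

\begin{proof}
For $w\in\CC^*=\CC\setminus\{0\}$ let $\rho(w)$ be the unique element of $\ZZ_p$ such that $w\rho(w)$ has argument in $(-\frac\pi p,\frac\pi p]$. Then $\rho(w)$ maximizes $g\mapsto\re(wg)$ on $\ZZ_p$, and $\rho(wg)=\bar g\rho(w)$ for $g\in\ZZ_p$. The set
$$R=\{w\in\CC^*\mid w^p\in(-\infty,0)\}$$
consists of $p$ rays and is closed in $\CC^*$ and $\ZZ_p$-invariant. The map $\rho$ is constant on each of these rays and on each of the open sectors between them. So its restrictions to $R$ and to $\CC^*\setminus R$ are continuous.

Split each $E_k$ into the relatively closed part where $f_k\in R$ and the relatively open part where $f_k\notin R$. These parts are well defined by \eqref{eq_equiv}, and by Lemma \ref{lem_decomp} they form a locally compact decomposition into $4n+2$ sets. Over both parts of $E_k$, the map $\lambda=\rho\circ f_k$ is continuous. It satisfies condition (1) of Lemma \ref{lem_planner} by \eqref{eq_equiv}. It satisfies condition (2) by the choice of $\rho$ if $k=0$, and because $\langle x,y\rangle=0$ if $k\geq1$. This proves the upper bound.

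The statement on equality follows from \eqref{eq_fg} and Lemma \ref{lem_tc}. For $n=1$ it applies to all $p\geq3$, since $\binom21=2$.
\end{proof}

\end{document}
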